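\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Typ}{\mathsf{Typ}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\title[Finitely many Cuntz-Krieger relations]{The Kirchberg algebras presented by finitely many abstract Cuntz-Krieger relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lawson and Vdovina showed that Cuntz-Krieger relations make sense in any inverse semigroup, and that what they present is a Boolean inverse semigroup.
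We determine which classifiable purely infinite $C^*$-algebras can be presented by finitely many such relations.
A unital Kirchberg algebra in the UCT class is the $C^*$-algebra of a finitely presented Boolean inverse monoid if and only if its two $K$-groups are recursively presentable.
We also determine the type monoids of the finitely presented purely infinite simple Boolean inverse monoids, and show that no recursively enumerable system of moves classifies finite Cuntz-Krieger presentations up to isomorphism of their $C^*$-algebras.
\end{abstract}
\maketitle

\section{Introduction}

We begin by describing the problem and stating our three results, which are Theorems~\ref{them:main}, \ref{them:type} and~\ref{them:moves}.

The algebras of Cuntz and Krieger \cite{Cuntz,CK} are given by finitely many partial isometries and finitely many relations, each of which says that one monomial is an orthogonal sum of others.
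Building on work of Exel \cite{Exel}, Lawson and Vdovina \cite{LV} identified the general form of such a relation.
It is an equation $a=a_1\vee\dots\vee a_m$ imposed on an inverse semigroup, and the object presented is a Boolean inverse semigroup whose Stone groupoid is the tight groupoid.
Once the relations have been detached from graphs in this way, one can ask how much they are able to present.

To make this precise, define a {\em finite Cuntz-Krieger presentation} $(X\mid R)$ to be a finite set $X$ together with a finite set $R$ of relations
$$w=w_1+\dots+w_m\qquad(m\geq 0),$$
where $w,w_1,\dots,w_m$ are words in $X\cup X^*$ and the empty word is $1$.
Each relation is understood to include the orthogonality conditions $w_i^*w_j=0=w_iw_j^*$ for $i\neq j$.
These data can be read in two ways.
If sums are joins, they present a Boolean inverse monoid $\mathsf{T}(X\mid R)$, which exists because Boolean inverse monoids form a variety \cite{Wehrung}.
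Such monoids are called {\em finitely presented}.
If the generators are partial isometries, they present a unital $C^*$-algebra $C^*(X\mid R)$.
The presentation is {\em tame} if every word is a partial isometry in $C^*(X\mid R)$.

For a Boolean inverse monoid $T$, let $C^*(T)$ be universal for the unital representations of $T$ by partial isometries which take orthogonal joins to sums.
This is the full $C^*$-algebra of the tight groupoid of $T$ \cite{Exel,LV}.
The algebra $C^*(\mathsf{T}(X\mid R))$ is obtained from $C^*(X\mid R)$ by requiring all words to be partial isometries, so the two readings agree for tame presentations.\\

\noindent
{\bf Terminology. }A {\em Kirchberg algebra} will always mean a unital, separable, nuclear, purely infinite simple $C^*$-algebra satisfying the universal coefficient theorem (UCT).
A non-zero Boolean inverse monoid is {\em simple} if every morphism from it to a non-zero Boolean inverse monoid is injective.
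It is {\em purely infinite} if $2[1]\leq[e]$ in its type monoid $\Typ(T)$ for every non-zero idempotent $e$; the non-zero elements of $\Typ(T)$ then form a group (Lemma~\ref{lem:group}).
An abelian group is {\em recursively presentable} if it is isomorphic to the quotient of $\Z^{(\N)}$ by a recursively enumerable subgroup.
Here $0\in\N$, and $\Z^{(C)}$ is the free abelian group on $C$.\\

Two known theorems form the background. The first is due to Kirchberg and Phillips \cite{Phillips}, and the second to R\o rdam \cite{Rordam}.

\begin{theorem}[Classification]\label{them:kp}
A Kirchberg algebra $A$ is determined up to isomorphism by the triple $(K_0(A),[1],K_1(A))$.
\end{theorem}

\begin{theorem}[Concrete relations]\label{them:rordam}
A Kirchberg algebra is a Cuntz-Krieger algebra if and only if $K_0$ is finitely generated and $K_1$ is free of the same rank.
\end{theorem}

With infinitely many relations there is no restriction on $K$-theory, by the models of Spielberg \cite{Spielberg} and Katsura \cite{KatsuraIV}; the latter were described by inverse semigroups in \cite{EP}.
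The finite versions of Katsura's models, and finite higher-rank graphs \cite{Evans}, go beyond Theorem~\ref{them:rordam} but still have finitely generated $K$-groups.
Our main result is the counterpart of Theorem~\ref{them:rordam} for abstract relations.
It says that finiteness of the presentation imposes no algebraic restriction at all, and that the only obstruction comes from computability.

\begin{theorem}[Abstract relations]\label{them:main}
For a Kirchberg algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ has a tame finite Cuntz-Krieger presentation.
\item $A\cong C^*(T)$ for a finitely presented Boolean inverse monoid $T$.
\item $K_0(A)$ and $K_1(A)$ are recursively presentable.
\end{enumerate}
\end{theorem}

This is in the spirit of Higman's embedding theorem \cite{Higman}, except that no embedding is involved.
What matters is the form of the relations: they contain no scalars, and they present a discrete structure which has invariants of its own.
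Our second result concerns that structure alone.

\begin{theorem}[Type monoids]\label{them:type}
Let $G$ be an abelian group and $g\in G$.
There is a finitely presented, purely infinite, simple Boolean inverse monoid $T$ with
$(\Typ(T)\setminus\{0\},[1])\cong(G,g)$
if and only if $G$ is recursively presentable.
\end{theorem}

For finite graphs, stable isomorphism of the $C^*$-algebras is generated by an explicit list of moves and is decidable \cite{ERRS}.
Our third result shows that nothing of the kind is possible for abstract relations.

\begin{theorem}[No moves]\label{them:moves}
The isomorphism problem for Kirchberg algebras given by tame finite Cuntz-Krieger presentations is $\Sigma^1_1$-hard, and so is the stable isomorphism problem.
In particular, neither relation is generated by a recursively enumerable set of moves on presentations.
\end{theorem}

Here is the plan of the proof.
We attach to a Boolean inverse monoid a semiring of matrix-valued endomorphisms.
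Making one of these endomorphisms inner costs only finitely many Cuntz-Krieger relations (Section~3).
We then find a monoid whose endomorphisms act on $K$-theory as the counters of a machine (Section~4), and write any recursively presentable group as a double cokernel of counter operations (Section~5).
Two applications of Section~3 finish the construction (Section~6).

Several ingredients are borrowed.
The algebras of Section~3 are Cuntz-Pimsner algebras \cite{Pimsner,Katsura}.
Lemmas~\ref{lem:group} and~\ref{lem:simple} adapt arguments of Cuntz \cite{Cuntz,CuntzK}.
The use of an endomorphism to generate infinitely many relations from finitely many is familiar from self-similar groups \cite{Bartholdi,Nekrashevych}, and the doubling trick that removes minus signs in Section~6 is familiar from graph algebras.
The implication (2)$\Rightarrow$(3) of Theorem~\ref{them:main} follows from work of Fox \cite{Fox} and of Eagle, Goldbring, McNicholl and Miller \cite{EGMM}.

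\section{Boolean pairs and their morphisms}

A {\em Boolean pair} $(A,S)$ is a unital $C^*$-algebra $A$ with a generating set $S$ of partial isometries which contains $0$ and $1$ and is closed under four operations: products, adjoints, orthogonal sums, and $e\mapsto1-e$ on projections.
Then $S$ is a Boolean inverse monoid.
Any $*$-monoid $Y$ of partial isometries is an inverse monoid and generates such a set $S$.
Its elements are the orthogonal sums of elements $we$, where $w\in Y$ and $e$ lies in the Boolean algebra generated by the projections of $Y$.

The pair is {\em finite} if $A=C^*(X\mid R)$ for a finite Cuntz-Krieger presentation in which $X\subseteq S$ generates $S$ under the four operations.
Such a presentation is tame, since its words lie in $S$.

\begin{lemma}\label{lem:terms}
Let $(A,S)$ be a Boolean pair and let $X$ be a finite generating set of $S$.
Suppose that finitely many equations between terms in $X$, built with the four operations, hold in $A$, and that every family of partial isometries satisfying them comes from a representation of $A$.
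Then $(A,S)$ is finite.
\end{lemma}
\begin{proof}
Introduce a generator for each subterm, with the appropriate relation $y=y'y''$, $y=y'^*$, $y=y'+y''$, $1=y+y'$, $y=0$ or $y=1$.
Each given equation then becomes a relation $y=y'$.
\end{proof}

A {\em rook matrix} over $S$ is a finite rectangular matrix over $S$ in which the entries of each row have orthogonal range projections, and those of each column have orthogonal source projections \cite{KLLR,Wehrung}.
Rook matrices are partial isometries and are closed under the four operations, whenever these are defined.
Those which are projections are diagonal.\\

\noindent
{\bf Definition. }A {\em morphism} from $(A,S)$ to $(A',S')$ is a $*$-homomorphism $\varphi\colon A\to M_n(A')$, not necessarily unital, which takes $S$ to rook matrices over $S'$.
Morphisms $\varphi$ and $\psi$ are {\em equivalent} if there is a rook matrix $v$ with $v^*v=\varphi(1)$ and $v\varphi(a)v^*=\psi(a)$ for all $a\in A$.\\

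It is enough to check the rook condition on $1$ and on generators of $S$.
The equivalence classes form a commutative monoid $\Mor(A,A')$ under direct sum.
Morphisms are composed entrywise, and composition is biadditive on classes.
Thus $\Mor(A,A)$ is a semiring.
The type monoid is $\Typ(S)=\Mor(\C,A)$, where $\C$ is paired with $\{0,1\}$; we write $\HH(S)$ for its Grothendieck group.
Morphisms act additively and functorially on $\HH$ and on $K_*$, compatibly with the natural map $\HH(S)\to K_0(A)$.

In a commutative monoid, $x\leq y$ means that $x+z=y$ for some $z$.

\begin{lemma}\label{lem:group}
Let $N$ be a commutative monoid with an element $u$ such that $x\leq u$ for all $x\in N$.
Then $u+N$ is a group, and it maps isomorphically onto the Grothendieck group of $N$.
\end{lemma}
\begin{proof}
If $a,b\in u+N$ then $a+u\leq u\leq b$, and so $a+c=b$ for some $c\in u+N$.
Hence $u+N$ is a group.
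Let $o$ be its identity.
The homomorphism $x\mapsto x+o$ retracts $N$ onto $u+N$, and $o$ is zero in the Grothendieck group.
This homomorphism therefore induces the required inverse.
\end{proof}

\section{Making a morphism inner}

Let $(A,S)$ be a Boolean pair in which $A$ is non-zero, separable and nuclear and satisfies the UCT.
Let $\varphi\colon A\to M_n(A)$ be a morphism of the form $\id\oplus\id\oplus\varphi'$.
Define $\OO(\varphi)$ to be the universal $C^*$-algebra generated by a unital image of $A$ and by elements $s_1,\dots,s_n$ such that
\begin{equation}\label{eq:ck}
s_i^*s_j=\varphi_{ij}(1),\qquad a=\sum_{i,j}s_i\varphi_{ij}(a)s_j^*\quad(a\in A).
\end{equation}
This is the Cuntz-Pimsner algebra of the module $\varphi(1)A^n$, on which $A$ acts injectively and by compact operators through $\varphi$.
We use the following facts from \cite{Pimsner} and \cite[Sections 4, 7 and 8]{Katsura}.
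The map $\iota\colon A\to\OO(\varphi)$ is injective, the algebra $\OO(\varphi)$ is nuclear and satisfies the UCT, and there is a cyclic exact sequence
\begin{equation}\label{eq:six}
\cdots\longrightarrow K_i(A)\xrightarrow{\,1-\varphi\,}K_i(A)\xrightarrow{\ \iota\ }K_i(\OO(\varphi))\longrightarrow K_{1-i}(A)\xrightarrow{\,1-\varphi\,}\cdots.
\end{equation}

For a word $\mu$ in $\{1,\dots,n\}$, let $s_\mu$ be the corresponding product, and let $s^{(k)}$ be the row of all $s_\mu$ with $|\mu|=k$.
Iterating \eqref{eq:ck} gives
$$s^{(k)*}s^{(k)}=\varphi^k(1),\qquad a=s^{(k)}\varphi^k(a)s^{(k)*}.$$
The elements $s_\mu as_\nu^*$, where $a\in A$, span a dense $*$-subalgebra.
The elements $s_1$ and $s_2$ are isometries commuting with $A$.
Call $s_\mu as_\nu^*$ a {\em monomial} if $a\in S$, and let $\mathsf{T}(\varphi)$ be the set of orthogonal sums of monomials.

\begin{lemma}\label{lem:pair}\mbox{}
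\begin{enumerate}
\item $(\OO(\varphi),\mathsf{T}(\varphi))$ is a Boolean pair, and $\iota\varphi=\iota$ in $\Mor(A,\OO(\varphi))$.
\item If $(A,S)$ is finite then so is this pair.
\item The map $\Typ(S)\to\Typ(\mathsf{T}(\varphi))$ is onto, and it induces an isomorphism $\HH(S)/(1-\varphi)\HH(S)\cong\HH(\mathsf{T}(\varphi))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $D_k$ consist of the projections $s^{(k)}es^{(k)*}$, where $e\leq\varphi^k(1)$ is a diagonal projection over $S$.
This is a Boolean algebra, and it is included in $D_{k+1}$ by $e\mapsto\varphi(e)$.
Let $D$ be the union.
Since $s_\mu^*s_\mu\in S$, we may write a monomial with $a=(s_\mu^*s_\mu)a(s_\nu^*s_\nu)$.
It is then a partial isometry, with source projection $s_\nu a^*as_\nu^*$ and range projection $s_\mu aa^*s_\mu^*$, both in $D$.
As $D$ is commutative, multiplication by a monomial preserves orthogonality of monomials.

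The sum in \eqref{eq:ck} is orthogonal when $a\in S$.
Using it to lengthen words, we reduce a product $(s_\mu as_\nu^*)(s_\alpha bs_\beta^*)$ to an orthogonal sum of products in which $|\nu|=|\alpha|$, and each of these is a monomial.
So $\mathsf{T}(\varphi)$ is closed under products.
Its projections are the elements of $D$, and so it is closed under all four operations.
The row $s^{(1)}$ is a rook matrix which makes $\iota\varphi$ equivalent to $\iota$.

(2) Given the first relations in \eqref{eq:ck}, both sides of the second are $*$-homomorphisms in $a$.
It is therefore needed only for $1$ and for the generators. Now apply Lemma~\ref{lem:terms}.

(3) The projection $s^{(k)}es^{(k)*}$ is equivalent to $e$, which proves surjectivity.
It determines $e$ once $k$ is fixed, so assigning to it the class of $e$ modulo $(1-\varphi)\HH(S)$ gives a well-defined additive function on $D$.
This function agrees on the source and range projections of each monomial, and hence of each rook matrix.
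It induces the inverse map.
\end{proof}

\begin{lemma}\label{lem:simple}
Suppose that for every positive matrix $a$ over $A$ and every $0<t<\|a\|$, there are $m\geq0$ and a column $c$ over $A$ with $\|c\|\leq1$ and $c^*\varphi^m(a)c\geq t1$.
Then $\OO(\varphi)$ is a Kirchberg algebra.
The hypothesis holds whenever $A$ is a Kirchberg algebra.
\end{lemma}
\begin{proof}
Let $E$ be the faithful expectation obtained by averaging over the gauge action $s_i\mapsto\zeta s_i$.
Let $x\in\OO(\varphi)$ be positive and non-zero, scaled so that $\|E(x)\|=1$.
Choose a positive $y$ in the span of the $s_\mu as_\nu^*$ with $\|x-y\|<1/4$.
For large $k$ we have $E(y)=s^{(k)}as^{(k)*}$, where $a=s^{(k)*}E(y)s^{(k)}$ is a positive matrix over $A$ of norm greater than $3/4$.
Choose $m$ and $c$ for $t=3/4$, and put $v=s^{(k+m)}c$.
Then $v^*E(y)v=c^*\varphi^m(a)c\geq3/4$.

As $v$ is homogeneous, $v^*(y-E(y))v$ is a finite sum of terms $s_\mu bs_\nu^*$ with $b\in A$ and $|\mu|\neq|\nu|$.
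Put $w=s_1^Ns_2$, where $N$ exceeds all these lengths.
Then $s_\nu^*w$ is either $0$ or $s_1^{N-|\nu|}s_2$.
The isometries $s_1^is_2$ commute with $A$ and have orthogonal ranges, so $w^*s_\mu bs_\nu^*w=0$ for each term.
Hence $w^*v^*xvw\geq1/2$, and so $r^*xr=1$ for some $r$.
Since $\OO(\varphi)\neq\C$, it is purely infinite and simple.

If $A$ is purely infinite and simple, take $m=0$ and let $c$ be an isometric column whose range projection lies in the hereditary subalgebra generated by $(a-t)_+$.
\end{proof}

The next lemma allows us to repeat the construction.
It says that a chain map, even one with minus signs in it, comes from an actual morphism of the new pair.

\begin{lemma}\label{lem:lift}
Let $\mathcal{S}$ be a subsemiring of $\Mor(A,A)$ containing $\varphi$, and let $\Lambda$ be its Grothendieck ring.
Suppose that, in the monoid $\mathcal{S}$, we have $2\leq\varphi$ and $g\leq\varphi$ for every $g$ in some generating set of the semiring $\mathcal{S}$.
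Let $\Theta,\Theta'\in\Lambda$ satisfy $\Theta(\varphi-1)=(\varphi-1)\Theta'$.
Then there is a morphism $\theta$ from $(\OO(\varphi),\mathsf{T}(\varphi))$ to itself such that $\theta\iota=\iota\Theta$ on $K_*(A)$.
\end{lemma}
\begin{proof}
Let $N=\iota\mathcal{S}\subseteq\Mor(A,\OO(\varphi))$.
This is a commutative monoid on which $\mathcal{S}$ acts from the right.
From $\iota=\iota\varphi$ we get $2\iota\leq\iota$, and $\iota gx\leq\iota x$ for every generator $g$ and every $x\in\mathcal{S}$.
By induction, every element of $N$ is below $\iota$.

By Lemma~\ref{lem:group}, there is $\psi\in\iota+N$ whose class in the Grothendieck group of $N$ is $\iota\Theta$.
In that group,
$$\iota\Theta(\varphi-1)=\iota(\varphi-1)\Theta'=0,$$
so $\psi\varphi$ and $\psi$ have the same class.
Both lie in $\iota+N$, and therefore $\psi\varphi=\psi$ in $N$.

Represent $\psi$ by a morphism into $M_m(\OO(\varphi))$.
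We have shown that there is a rook matrix $(v_1,\dots,v_n)$, with $m\times m$ blocks, such that
$$v_i^*v_j=\psi(\varphi_{ij}(1)),\qquad\psi(a)=\sum_{i,j}v_i\psi(\varphi_{ij}(a))v_j^*.$$
These are the relations \eqref{eq:ck} in the corner of $M_m(\OO(\varphi))$ cut out by $\psi(1)$.
So $a\mapsto\psi(a)$ and $s_i\mapsto v_i$ define a morphism $\theta$ with $\theta\iota=\psi$, and $\psi$ acts on $K$-theory as $\iota\Theta$.
\end{proof}

\section{The algebra of strings}

A {\em string} is a triple $(n,\alpha,\beta)$ with $n\geq1$ and $\alpha,\beta\in\{0,1\}$.
Think of a row of $n$ points, each end of which may be marked.
It determines three operators on $\C^n$: the shift $u$, where $u\xi_i=\xi_{i+1}$ and $u\xi_n=0$; the operator $p$, which is $\alpha$ times the projection onto $\xi_1$; and the operator $q$, which is $\beta$ times the projection onto $\xi_n$.
Let $B$ be the unital $C^*$-algebra generated by $u,p,q$ in the direct sum over all strings.
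It is a Boolean pair, because the generators are partial permutations of a basis.

We shall need four morphisms of $B$.
The unital morphisms $\lambda$ and $\rho$ send $p$ and $q$, respectively, to zero and fix the other generators.
The morphism $\tau$ is given by
\begin{equation}\label{eq:tau}
\tau(1)=uu^*,\quad\tau(u)=u^2u^*,\quad\tau(p)=upu^*,\quad\tau(q)=quu^*.
\end{equation}
The morphism $\gamma\colon B\to M_2(B)$ is given by $\gamma(1)=\diag(1,1-uu^*)$ and
$$\gamma(u)=\begin{pmatrix}u&1-uu^*\\0&0\end{pmatrix},\quad\gamma(p)=\diag(0,p),\quad\gamma(q)=\diag(q,0).$$
Up to zero summands, composing the representation of a string with one of these maps erases a mark, deletes a point, or adds a point.
All four are therefore well defined.
A check on generators shows that $\lambda$ and $\rho$ are idempotent, that they commute with each other and with $\tau$ and $\gamma$, and that $\gamma\tau(b)=\diag(b,0)$.
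Thus $\gamma\tau=1$ in $\Mor(B,B)$.

\begin{lemma}\label{lem:strings}\mbox{}
\begin{enumerate}
\item Let $u$ be a partial isometry and let $p,q$ be commuting projections on a Hilbert space, with $pu=0=uq$.
If \eqref{eq:tau} defines an endomorphism of $C^*(1,u,p,q)$, then $u,p,q$ come from a representation of $B$.
\item $B$ is of type I, and the ideal $I=\ker\lambda\cap\ker\rho$ is $\bigoplus_{n\geq1}M_n(\C)$, with one summand for each string $(n,1,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $f_n=u^nu^{*n}$.
By induction, using $\tau^{n+1}=\tau^n\tau$, we get
$$\tau^n(1)=f_n,\quad\tau^n(u)=uf_n,\quad\tau^n(p)=u^npu^{*n},\quad\tau^n(q)=qf_n.$$
It follows that $u^n$ and $u^np$ are partial isometries, so that $p$ commutes with $u^{*n}u^n$.
It also follows that $q$ commutes with $f_n$ and with $u^npu^{*n}$.

By the theorem of Halmos and Wallen \cite{HW}, an operator all of whose powers are partial isometries is a direct sum of a unitary and of multiples of the unilateral shift, of its adjoint, and of the shifts on the spaces $\C^n$.
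Write $L_n$ for the multiplicity space of the shift on $\C^n$.
The projection $p$ is supported on $\ker u^*$, where the summands are distinguished by the projections $u^{*n}u^n$.
So $p$ respects the decomposition, and by symmetry so does $q$.
They induce projections on $L_n$, and these commute because $u^{n-1}pu^{*(n-1)}$ commutes with $q$.

Hence $(u,p,q)$ is a direct sum of strings, of one-sided infinite strings, and of a unitary with $p=q=0$.
A $*$-polynomial acts on a finitely supported vector of an infinite string as it does inside a long finite string.
So one-sided infinite strings give representations of $B$, and so does the bilateral shift with $p=q=0$.
The latter has full spectrum, which takes care of all unitaries.

(2) The commutation properties just used hold in $B$, so the decomposition applies to every representation of $B$.
An irreducible one is thus finite-dimensional or has the Toeplitz algebra as its image.
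Hence $B$ is of type I.
The projection $qu^{n-1}pu^{*(n-1)}$ has rank one on the string $(n,1,1)$ and vanishes on all others, so $\bigoplus_n M_n(\C)$ is an ideal contained in $I$.
Every other irreducible representation kills $p$ or $q$, so it factors through $\lambda$ or $\rho$ and kills $I$.
The two ideals are therefore equal.
\end{proof}

Fix $k\geq1$ and put $A_0=B^{\otimes k}\otimes C(\mathbb{T})$.
Let $S_0$ be generated by the copies $u_a,p_a,q_a$ of the generators of $B$, where $1\leq a\leq k$, and by the standard unitary $z\in C(\mathbb{T})$.
Then $(A_0,S_0)$ is a Boolean pair and $A_0$ is of type I.
Let $\mathcal{G}$ consist of the identity and the following morphisms:
\begin{itemize}
\item $\lambda_a,\rho_a,\tau_a,\gamma_a$, acting on the $a$th factor;
\item $\kappa\colon z\mapsto1$ and $\omega\colon z\mapsto\left(\begin{smallmatrix}0&z\\1&0\end{smallmatrix}\right)$, acting on the last factor;
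\item the unital morphism $\varepsilon\colon A_0\to\C1$ which sends each $u_a$ to $0$ and each of $p_a,q_a,z$ to $1$;
\item $\nu\colon b\mapsto\varepsilon(\lambda_1(b))\,p_1q_1\cdots p_kq_k$.
\end{itemize}
Let $\mathcal{S}_0$ be the subsemiring of $\Mor(A_0,A_0)$ generated by $\mathcal{G}$, and let $\Lambda_0$ be its Grothendieck ring.
Morphisms acting on different factors commute in $\mathcal{S}_0$, and $\nu^2=0$.
Define idempotents of $\Lambda_0$ by
$$\pi=\prod_{a=1}^k(1-\lambda_a)(1-\rho_a),\qquad\pi_0=\pi\kappa,\qquad\pi_1=\pi(1-\kappa).$$

Let $V_k=\Z^{(\N^k)}$, with basis $(\delta_{\mathbf n})$.
Let $x_a$ be the operator which raises the $a$th coordinate of $\mathbf n$ by one.
Let $y_a$ lower it by one, giving $0$ if that coordinate is zero.
These generate the {\em counter ring} $\mathcal{T}_k$.
The operators $x^{\mathbf m}y^{\mathbf n}$ are linearly independent, as one sees by applying a combination of them to $\delta_{\mathbf n}$ with $\mathbf n$ minimal among those that occur.
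So the defining relations of $\mathcal{T}_k$ are $y_ax_a=1$ and the commutation of generators with different indices.
There is therefore a ring homomorphism
$$\mathcal{T}_k\to\Lambda_0,\qquad x_a\mapsto\tau_a,\quad y_a\mapsto\gamma_a,$$
whose image commutes with $\pi_0$ and $\pi_1$.
We suppress it from the notation.

\begin{lemma}\label{lem:counters}\mbox{}
\begin{enumerate}
\item For $i=0,1$, we have $\pi_{1-i}K_i(A_0)=0$, and $\pi_iK_i(A_0)\cong V_k$ as $\mathcal{T}_k$-modules. Moreover, $\pi[1]=0$ and $\nu[1]=\delta_{\mathbf 0}$.
\item The natural map $\pi\HH(S_0)\to\pi K_0(A_0)$ is an isomorphism.
\item The finite-dimensional representations $\varepsilon w$, where $w$ is a product of elements of $\mathcal{G}$, are jointly faithful on $A_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An idempotent endomorphism $r$ of a $C^*$-algebra gives a split extension, so $K_*(\ker r)$ is identified with the image of $1-r$.
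Applying this successively to the $\lambda_a$ and $\rho_a$ gives $\pi K_*(A_0)=K_*(I^{\otimes k}\otimes C(\mathbb{T}))$.
In each degree this is $K_0(I^{\otimes k})=V_k$, where $\delta_{\mathbf n}$ is the class of a minimal projection for the strings of lengths $n_a+1$.
The map $\kappa$ is the identity in degree $0$ and is zero in degree $1$.
Computing ranks on strings shows that $\tau_a$ and $\gamma_a$ act as $x_a$ and $y_a$.
The last two equations follow from the definitions.

(2) The Boolean algebra of projections attached to $B$ is generated by the products $ef$ with
$$e\in\{u^iu^{*i},\,u^ipu^{*i}\colon i\geq0\},\qquad f\in\{u^{*j}u^j,\,u^{*j}qu^j\colon j\geq0\}.$$
Together with $0$, these are closed under multiplication.
By inclusion and exclusion, their tensor products span $\HH(S_0)$.
If one tensor factor does not involve both $p$ and $q$, the tensor product is fixed by some $\lambda_a$ or $\rho_a$, and $\pi$ kills it.
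Otherwise it is a minimal projection of $I^{\otimes k}$, whose class in $\HH(S_0)$ depends only on its matrix block.
These classes map to a basis of $V_k$.

(3) By using the $\gamma_a,\lambda_a,\rho_a$ we obtain any string in each of the first $k$ factors.
By using $\omega^l$ we send $z$ to a matrix whose spectrum consists of all $2^l$th roots of unity, and these roots are dense in $\mathbb{T}$.
\end{proof}

\section{Groups computed by counters}

No $C^*$-algebras occur in this section. Its purpose is to prove the following.

\begin{proposition}\label{prop:machine}
Let $G$ be recursively presentable and let $g\in G$.
There are $k$, $r$ and $\Delta,\Theta,\Theta'\in M_r(\mathcal{T}_k)$, with $\Theta\Delta=\Delta\Theta'$, such that
\begin{enumerate}
\item $\Delta$ is injective on $V_k^r$;
\item the endomorphism of $\coker\Delta$ induced by $\Theta$ is injective;
\item the cokernel of this endomorphism is $G$, and the class of $(\delta_{\mathbf 0},0,\dots,0)$ is $g$.
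\end{enumerate}
Any two such groups can be treated with the same $k$ and $r$.
\end{proposition}

It is convenient to let counters be compared.
For a finite set $\Sigma$ of {\em states}, call an operator on $\Z^{(\Sigma\times\N^k)}$ {\em local} if it lies in the ring generated by $M_\Sigma(\mathcal{T}_k)$ and the coordinate projections onto the sets $\{n_a\leq n_b\}$.
Local operators can thus change the state, add constants to counters, and test inequalities of the forms $n_a\leq c$ and $n_a\leq n_b+c$.

\begin{lemma}\label{lem:sort}
There is a bijection $\Sigma\times\N^k\to\{1,\dots,r\}\times\N^k$, where $r=|\Sigma|\,k!$, which carries local operators into $M_r(\mathcal{T}_k)$ and takes $\Sigma\times\{\mathbf 0\}$ into $\{1,\dots,r\}\times\{\mathbf 0\}$.
\end{lemma}
\begin{proof}
Given $\mathbf n$, let $\sigma$ be the permutation which sorts its coordinates into increasing order, with ties broken by index.
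Put $d_1=n_{\sigma(1)}$.
Put $d_{i+1}=n_{\sigma(i+1)}-n_{\sigma(i)}$ if $\sigma(i)<\sigma(i+1)$, and one less than this otherwise.
Then $\mathbf n\mapsto(\sigma,\mathbf d)$ is a bijection onto $\mathrm{Sym}(k)\times\N^k$.

Divide the target into finitely many pieces according to $\sigma$ and the numbers $\min(d_i,2)$.
The projections onto the pieces are matrices over $\mathcal{T}_k$, and each test $n_a\leq n_b$ or $n_a=0$ is constant on a piece.
On a piece, the coordinates fall into clusters lying at least $2$ apart, and the differences within each cluster are fixed.
Changing one coordinate by $1$ does not alter the order of the clusters.
So, on each piece, each of $x_a$ and $y_a$ is either zero or changes $\sigma$ in a fixed way and adds a fixed vector to $\mathbf d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:machine}]
By Lemma~\ref{lem:sort}, it is enough to construct local operators.

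{\em Step 1: the groups $G_n$.}
Choose generators $a_0=g,a_1,a_2,\dots$ of $G$ and a primitive recursive enumeration of defining relations.
Let $G_n$ have generators $a_0,\dots,a_n$, subject to those among the first $n$ relations which involve only these generators.
Then $G_0=\Z$ and $G=\varinjlim G_n$.
Write $G_n=\bigoplus_lZ_{n,l}$, where each summand is $\Z$ or $\Z/m^j$ with $m$ prime, and $Z_{0,0}=G_0$.

Call the following maps {\em standard}: the identity of $\Z$; the quotient maps $\Z\to\Z/m^j$ and $\Z/m^j\to\Z/m^{j'}$, for $j'\leq j$; and multiplication by $m^{j'-j}$ from $\Z/m^j$ to $\Z/m^{j'}$, for $j'>j$.
The restriction of $G_n\to G_{n+1}$ to $Z_{n,l}$ is the sum of a finite list of standard maps, with signs, into summands of $G_{n+1}$.
By Smith normal form, the decompositions and the lists can be taken to be primitive recursive in $n$ and $l$.

{\em Step 2: the operator $\Delta$.}
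Our counters are $i,h,m,j$ and finitely many {\em work counters}, two of which are $n$ and $l$.
Each state is either {\em free} or {\em torsion}.
A {\em configuration} $c$ consists of a state and the values of all counters other than $i$ and $h$.
The whole module is $\bigoplus_cF_c$, where $F_c$ has basis $(e_{i,h})_{i,h\in\N}$.
The operator $\Delta$ preserves each $F_c$.

If the state is free, put $\Delta e_{i,0}=e_{i+1,0}$ and $\Delta e_{i,h}=e_{i,h}$ for $h>0$.
This is injective, and its cokernel $X_c$ is $\Z$, generated by $e_{0,0}$.

If the state is torsion, let $\Delta$ fix the basis elements outside the {\em box} $1\leq i<m$, $1\leq h\leq j$.
Inside the box, put
$$\Delta e_{i,h}=2e_{i,h}-e_{i-1,h}-e_{i+1,h}.$$
In this formula only, $e_{0,h}$ is to be read as $0$, and $e_{m,h}$ is to be read as $e_{1,h+1}$ if $h<j$ and as $0$ if $h=j$.
If the box is empty, the cokernel $X_c$ is zero.
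Otherwise the relations say precisely that $e_{i,h}=im^{h-1}e_{1,1}$ and $m^je_{1,1}=0$, so $X_c=\Z/m^j$.
A square integer matrix with finite cokernel is injective.
Thus $\Delta$ is local and injective, with cokernel $X=\bigoplus_cX_c$.

{\em Step 3: instructions.}
A program assigns to each state one instruction from the list below.
Each instruction gives local maps $\Gamma$ and $\Gamma'$, from $F_c$ to the modules of the succeeding configurations, such that $\Gamma\Delta=\Delta\Gamma'$.
Only the last instruction changes the kind of state.
\begin{itemize}
\item {\em Ordinary instructions.} Test or compare counters other than $i$ and $h$, or change a work counter by $1$, and pass to the next state. In a free state, $m$ and $j$ may also be changed. Here $\Gamma=\Gamma'$ sends $e_{i,h}$ to $e_{i,h}$.
\item {\em Stop, negate and fork.} These are the zero map, minus an ordinary instruction, and the sum of two ordinary instructions.
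\item {\em Reduce.} In a torsion state, lower $j$ by $1$. Here $\Gamma=\Gamma'$ sends $e_{i,h}$ to itself if it lies in the new box, and to $0$ otherwise. This induces the quotient map $\Z/m^j\to\Z/m^{j-1}$.
\item {\em Include.} In a torsion state, raise $j$ by $1$. Here $\Gamma=\Gamma'$ sends $e_{i,h}$ to $e_{i,h+1}$ if it lies in the old box, and to $0$ otherwise. This induces multiplication by $m$ from $\Z/m^j$ to $\Z/m^{j+1}$.
\item {\em Convert.} Pass from a free state to a torsion state. Here $\Gamma$ sends $e_{0,0}$ to $e_{1,1}$ and kills the other basis elements, and $\Gamma'=0$. This induces the quotient map $\Z\to\Z/m^j$.
\end{itemize}
An attempt to lower a zero counter counts as a stop.

{\em Step 4: the program.}
There are two {\em home} states, one of each kind.
For each summand $Z_{n,l}$, let $c(n,l)$ be the following home configuration.
Its counters $n$ and $l$ have the indicated values and its other work counters are zero.
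If $Z_{n,l}=\Z$, it is free with $m=j=0$; if $Z_{n,l}=\Z/m^j$, it is torsion with these values of $m$ and $j$.
So $X_{c(n,l)}=Z_{n,l}$.

Starting from home, the program checks that its configuration is some $c(n,l)$, and stops if it is not.
It then runs through the list from Step~1, and stops at the end of the list.
At each entry it forks.
One branch continues through the list.
The other applies the sign and the standard map, sets $n$ and $l$ to the indices of the target summand, clears the other work counters, and goes home.

We require every branch to stop or to reach home in finitely many steps, {\em from any configuration whatever}.
Primitive recursive functions are computed by nested loops of the form `while $w>0$, lower $w$ and execute the body', where the body does not change $w$ \cite{MR}.
Such loops terminate from any line and any values of the counters.
The counters $m$ and $j$ can be read without being changed, by clearing a work counter $w$ and raising it while $w<m$, or while $w<j$.
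These loops always terminate as well.
We write the program using loops of these two kinds only.

{\em Step 5: the cokernel.}
Put $\Theta=1-\Gamma$ and $\Theta'=1-\Gamma'$.
Write $X=X_{\mathrm{home}}\oplus X'$ according to the state, and let $\Gamma$ act on $X$ by the block matrix $\left(\begin{smallmatrix}\Gamma_{11}&\Gamma_{12}\\ \Gamma_{21}&\Gamma_{22}\end{smallmatrix}\right)$.
By Step~4 and K\"onig's lemma, $\Gamma_{22}$ is locally nilpotent, so $1-\Gamma_{22}$ is invertible.
Hence $\Theta$ has the same kernel and cokernel as $1-f$, where
$$f=\Gamma_{11}+\Gamma_{12}(1-\Gamma_{22})^{-1}\Gamma_{21}$$
is the first return map on $X_{\mathrm{home}}$.
The isomorphism of cokernels is induced by inclusion.

By construction, $f$ is the sum of the connecting maps on $\bigoplus_nG_n$, and it is zero on the remaining home configurations.
So $1-f$ is injective with cokernel $\varinjlim G_n=G$.
The element $g$ is the class of the basis vector in the free home state with all counters zero.
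Finally, adding idle work counters and stopping states changes nothing, which proves the last assertion.
\end{proof}

\section{The construction}

All three theorems will follow from the next result.

\begin{proposition}\label{prop:main}
Let $G^0$ and $G^1$ be recursively presentable abelian groups and let $g\in G^0$.
There is a finite Boolean pair $(\OO,T)$ such that $\OO$ is a Kirchberg algebra,
$$(K_0(\OO),[1],K_1(\OO))\cong(G^0,g,G^1),$$
the monoid $T$ is purely infinite, and $\HH(T)\to K_0(\OO)$ is an isomorphism.
\end{proposition}
\begin{proof}
{\em Step 1: removing the signs.}
Apply Proposition~\ref{prop:machine} to $(G^0,g)$ and $(G^1,0)$, to get matrices $\Delta_i,\Theta_i,\Theta_i'\in M_r(\mathcal{T}_k)$ for $i=0,1$.
In $M_r(\Lambda_0)$, put
$$\Delta=\Delta_0\pi_0+\Delta_1\pi_1+(1-\pi),\quad\Theta=\Theta_0\pi_0+\Theta_1\pi_1,\quad\Theta'=\Theta_0'\pi_0+\Theta_1'\pi_1.$$
Then $\Theta\Delta=\Delta\Theta'$.
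By Lemma~\ref{lem:counters}, the map $\Delta$ is injective on $K_i(A_0)^r$ and its cokernel is $\coker\Delta_i$.
The vector $\mathbf 1=([1],\dots,[1])$ is fixed by $\Delta$, and so is zero in the cokernel.

Write $E_{ij}$ for matrix units, and put $W=1-\nu E_{11}$.
Its inverse is $1+\nu E_{11}$, so
\begin{equation}\label{eq:unit}
W^{-1}\mathbf 1=\mathbf 1+(\delta_{\mathbf 0},0,\dots,0).
\end{equation}
Write $W\Delta=P-Q$ with $P,Q\in M_r(\mathcal{S}_0)$.
By adding the same matrix to both, arrange that every entry of $P$ and $Q$ has the sum of all the elements of $\mathcal{G}$ as a summand in $\mathcal{S}_0$.
Put
$$\varphi=1+\begin{pmatrix}P&Q\\P+1&Q+1\end{pmatrix}\in M_{2r}(\mathcal{S}_0).$$
Over $\Lambda_0$ we have $\varphi-1=U\diag(\Delta,1)U'$, with invertible matrices
$$U=\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&Q\\0&1\end{pmatrix}\begin{pmatrix}W&0\\0&1\end{pmatrix},\qquad U'=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$

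Let $(A,S)$ be the direct sum of $2r$ copies of $(A_0,S_0)$.
A matrix $(\psi_{ij})$ over $\mathcal{S}_0$ defines the morphism $(a_j)_j\mapsto(\bigoplus_j\psi_{ij}(a_j))_i$ of $A$.
This gives a semiring homomorphism $M_{2r}(\mathcal{S}_0)\to\Mor(A,A)$; let $\mathcal{S}$ be its image.
Represent $\varphi$ by a morphism of the form $\id\oplus\id\oplus\tau_1\oplus\dots\oplus\tau_k\oplus\varphi'$, where $\tau_a$ acts on every copy of $A_0$.
Put $\OO'=\OO(\varphi)$ and $T'=\mathsf{T}(\varphi)$.

{\em Step 2: the pair $(\OO',T')$ is finite.}
As generators take the $u_a,p_a,q_a$, the element $z$, the units $c_1,\dots,c_{2r}$ of the summands of $A$, and the $s_i$.
Consider the following finite list of equations, all of which hold in $\OO'$.
\begin{enumerate}
\item The $c_j$ are orthogonal projections with sum $1$, and $z$ is unitary. The $p_a$ and $q_a$ are commuting projections with $p_au_a=0=u_aq_a$.
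\item Generators from different tensor factors of $A=\C^{2r}\otimes B^{\otimes k}\otimes C(\mathbb{T})$ commute with each other and with each other's adjoints.
\item For $t=s_{2+a}$ and $b\in\{1,u_a,p_a,q_a\}$, we have $tt^*b=btt^*$ and $t^*bt=\tau_a(b)$.
\item The relations \eqref{eq:ck}, for $1$ and the generators of $A$.
\end{enumerate}
Take any family of partial isometries satisfying them.
By (3), the map $b\mapsto t^*bt$ is an endomorphism of $C^*(1,u_a,p_a,q_a)$ given by \eqref{eq:tau}.
By (1) and Lemma~\ref{lem:strings}, each triple $u_a,p_a,q_a$ gives a representation of $B$.
By (2) and nuclearity we obtain a representation of $A$, and by (4) it extends to $\OO'$.
So Lemma~\ref{lem:terms} applies.

{\em Step 3: pure infiniteness.}
Let $a=(a_j)_j$ be a positive matrix over $A$, and let $0<t<\|a\|$.
By Lemma~\ref{lem:counters}(3), there are $j$ and a product $w=g_1\cdots g_{m-1}$ of elements of $\mathcal{G}$ such that $\|\varepsilon w(a_j)\|>t$.
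The morphism
$$\chi=\Big(\sum_i\varepsilon E_{ij}\Big)(g_1E_{jj})\cdots(g_{m-1}E_{jj})$$
is a summand of $\varphi^m$, since each of its factors is a summand of $\varphi$.
Now $\chi(a)$ is the scalar matrix $\varepsilon w(a_j)$ tensored with $1_A$.
A unit eigenvector for its largest eigenvalue supplies the column required by Lemma~\ref{lem:simple}.
So $\OO'$ is a Kirchberg algebra.

If $a$ is a non-zero projection in $S$, then $\chi(a)$ is a non-zero diagonal matrix with entries $0$ and $1_A$.
Hence $2[1]\leq[1]\leq[a]$ in $\Typ(T')$.
By Lemma~\ref{lem:pair}(3), the monoid $T'$ is purely infinite.

{\em Step 4: the invariants of $(\OO',T')$.}
The map $\varphi-1$ is injective on $K_*(A)$.
By \eqref{eq:six}, the map $\iota$ is onto in $K$-theory, and $U^{-1}$ induces isomorphisms $K_i(\OO')\cong\coker\Delta_i$.
We have $U^{-1}(\mathbf 1,\mathbf 1)=(W^{-1}\mathbf 1,0)$.
By \eqref{eq:unit}, the class of the unit therefore corresponds to $(\delta_{\mathbf 0},0,\dots,0)$.

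In the same way, Lemma~\ref{lem:pair}(3) identifies $\HH(T')$ with the cokernel of $\Delta$ on $\HH(S_0)^r$, which is its cokernel on $\pi\HH(S_0)^r$.
By Lemma~\ref{lem:counters}(2), the map $\HH(T')\to K_0(\OO')$ is an isomorphism.

{\em Step 5: the second cokernel.}
Put
$$\Xi=U\diag(\Theta,0)U^{-1}-1,\qquad\Xi'=U'^{-1}\diag(\Theta',0)U'-1.$$
Then $\Xi(\varphi-1)=(\varphi-1)\Xi'$.
The semiring $\mathcal{S}$ is generated by the products of elements of $\mathcal{G}$ with matrix units.
Each of these is a summand of $\varphi$ in $\mathcal{S}$, and so is $2$.
Lemma~\ref{lem:lift} therefore gives a morphism $\theta$ of $(\OO',T')$ which acts on $K_i(\OO')=\coker\Delta_i$ as $\Theta_i-1$.

Put $\psi=\id\oplus\id\oplus\theta$, and let $\OO=\OO(\psi)$ and $T=\mathsf{T}(\psi)$.
By Lemmas~\ref{lem:pair} and~\ref{lem:simple}, this pair is finite, $T$ is purely infinite, and $\OO$ is a Kirchberg algebra.
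The map $\psi-1$ acts on $K_i(\OO')$ as $\Theta_i$, and so is injective with cokernel $G^i$.
By \eqref{eq:six}, we get $K_i(\OO)\cong G^i$, with $[1]$ corresponding to $g$.
Finally, $\HH(T)$ and $K_0(\OO)$ are the cokernels of $\psi-1$ on $\HH(T')$ and on $K_0(\OO')$, and so they agree by Step~4.
\end{proof}

\section{Finite presentations: proofs of Theorems~\ref{them:main}, \ref{them:type} and~\ref{them:moves}}

\begin{proof}[Proof of Theorem~\ref{them:main}]
We saw in the Introduction that (1) implies (2).
That (3) implies (1) follows from Proposition~\ref{prop:main} and Theorem~\ref{them:kp}.

Assume (2).
Then $A$ is universal for finitely many contractions subject to a recursive set of polynomial relations with integer coefficients, namely those of $R$ and the relations $ww^*w=w$.
By \cite[Theorem~3.3]{Fox}, the norms of rational $*$-polynomials in the generators can be effectively approximated from above.
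By \cite[Main Theorems 1 and 2]{EGMM}, both $K$-groups of a unital $C^*$-algebra with such generators are recursively presentable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them:type}]
If $T$ is purely infinite, then $\Typ(T)\setminus\{0\}=[1]+\Typ(T)$, and this is $\HH(T)$ by Lemma~\ref{lem:group}.
The group $\HH(T)$ is generated by the idempotents, subject to $[e\vee f]=[e]+[f]$ when $ef=0$, and to $[a^{-1}a]=[aa^{-1}]$.
If $T$ is finitely presented then equality of terms in $T$ is recursively enumerable, and so this group is recursively presentable.

Conversely, take the pair $(\OO,T)$ of Proposition~\ref{prop:main} for $(G,g,0)$, with its presentation $(X\mid R)$.
Every Boolean inverse monoid embeds in its $C^*$-algebra, because it acts faithfully on its Stone groupoid by left translation.
Hence the natural surjection $\mathsf{T}(X\mid R)\to T$ is an isomorphism, and $C^*(T)=\OO$.
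A morphism from $T$ to a non-zero Boolean inverse monoid induces a unital homomorphism on the simple algebra $\OO$, and so is injective.
Thus $T$ is finitely presented and simple, and it has the required type monoid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them:moves}]
We claim that the presentation in Proposition~\ref{prop:main} can be computed from recursive presentations of the groups.
Every step is explicit except for the choice of the morphism and the rook matrix in the proof of Lemma~\ref{lem:lift}.
The equality obtained there is a formal consequence of the semiring and module axioms and of finitely many equivalences.
These are $\iota\varphi=\iota$, $\gamma_a\tau_a=1$, $\nu^2=0$, and the idempotence and commutation relations of Section~4.
Each is implemented by an explicit rook matrix.
So a search through formal derivations finds the morphism, and the derivation supplies the rook matrix.

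We can thus compute, from an index of a computable abelian group $G$, a tame finite Cuntz-Krieger presentation of the Kirchberg algebra with invariant $(G,0,0)$.
By Theorem~\ref{them:kp}, two such algebras are isomorphic, or stably isomorphic, exactly when the groups are isomorphic.
The isomorphism problem for computable torsion-free abelian groups is $\Sigma^1_1$-complete \cite{DM}, which proves the first assertion.
A recursively enumerable set of moves generates a recursively enumerable equivalence relation, which proves the second.
\end{proof}

\section{Examples and limits}

We finish by comparing the scope of the abstract relations with that of the concrete ones.

\begin{example}{\em
The algebra $\OO_\infty$, whose $K$-groups are $\Z$ and $0$, is excluded by Theorem~\ref{them:rordam}.
So is its tensor product with the universal UHF algebra, whose $K$-groups are $\mathbb{Q}$ and $0$.
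By Theorem~\ref{them:main}, both are presented by finitely many abstract Cuntz-Krieger relations.}
\end{example}

\begin{example}{\em
Let $\mathcal{P}$ be a set of primes and put $A_{\mathcal{P}}=\OO_\infty\otimes\bigotimes_{p\in\mathcal{P}}M_{p^\infty}$.
Then $K_0(A_{\mathcal{P}})=\Z[1/p\colon p\in\mathcal{P}]$ and $K_1(A_{\mathcal{P}})=0$.
The set $\mathcal{P}$ consists of the primes which divide the element $1$ of this group, so the group is recursively presentable exactly when $\mathcal{P}$ is recursively enumerable.
Hence $A_{\mathcal{P}}$ is the $C^*$-algebra of a finitely presented Boolean inverse monoid if and only if $\mathcal{P}$ is recursively enumerable.}
\end{example}

\begin{remark}{\em
Our results cover the purely infinite case only.
Lemma~\ref{lem:lift} depends on the inequality $2\iota\leq\iota$, and we do not determine which stably finite classifiable $C^*$-algebras come from finitely presented Boolean inverse monoids.
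Also, as in \cite{LV}, our monoids are not required to have meets, and we make no claim that their Stone groupoids are Hausdorff.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bartholdi} L. Bartholdi, Endomorphic presentations of branch groups, {\em J. Algebra} {\bf 268} (2003), 419--443.

\bibitem{Cuntz} J. Cuntz, Simple $C^*$-algebras generated by isometries, {\em Comm. Math. Phys.} {\bf 57} (1977), 173--185.

\bibitem{CuntzK} J. Cuntz, $K$-theory for certain $C^*$-algebras, {\em Ann. of Math.} {\bf 113} (1981), 181--197.

\bibitem{CK} J. Cuntz, W. Krieger, A class of $C^*$-algebras and topological Markov chains, {\em Invent. Math.} {\bf 56} (1980), 251--268.

\bibitem{DM} R. Downey, A. Montalb\'an, The isomorphism problem for torsion-free abelian groups is analytic complete, {\em J. Algebra} {\bf 320} (2008), 2291--2300.

\bibitem{EGMM} C. J. Eagle, I. Goldbring, T. H. McNicholl, R. Miller, Computable $K$-theory for $C^*$-algebras: UHF algebras, arXiv:2501.08526.

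\bibitem{ERRS} S. Eilers, G. Restorff, E. Ruiz, A. P. W. S\o rensen, The complete classification of unital graph $C^*$-algebras: geometric and strong, {\em Duke Math. J.} {\bf 170} (2021), 2421--2517.

\bibitem{Evans} D. G. Evans, On the $K$-theory of higher rank graph $C^*$-algebras, {\em New York J. Math.} {\bf 14} (2008), 1--31.

\bibitem{Exel} R. Exel, Inverse semigroups and combinatorial $C^*$-algebras, {\em Bull. Braz. Math. Soc.} {\bf 39} (2008), 191--313.

\bibitem{EP} R. Exel, E. Pardo, Self-similar graphs, a unified treatment of Katsura and Nekrashevych $C^*$-algebras, {\em Adv. Math.} {\bf 306} (2017), 1046--1129.

\bibitem{Fox} A. Fox, Computable presentations of $C^*$-algebras, {\em J. Symb. Log.} {\bf 89} (2024), 1313--1338.

\bibitem{HW} P. R. Halmos, L. J. Wallen, Powers of partial isometries, {\em J. Math. Mech.} {\bf 19} (1970), 657--663.

\bibitem{Higman} G. Higman, Subgroups of finitely presented groups, {\em Proc. Roy. Soc. London Ser. A} {\bf 262} (1961), 455--475.

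\bibitem{Katsura} T. Katsura, On $C^*$-algebras associated with $C^*$-correspondences, {\em J. Funct. Anal.} {\bf 217} (2004), 366--401.

\bibitem{KatsuraIV} T. Katsura, A class of $C^*$-algebras generalizing both graph algebras and homeomorphism $C^*$-algebras IV, pure infiniteness, {\em J. Funct. Anal.} {\bf 254} (2008), 1161--1187.

\bibitem{KLLR} G. Kudryavtseva, M. V. Lawson, D. H. Lenz, P. Resende, Invariant means on Boolean inverse monoids, {\em Semigroup Forum} {\bf 92} (2016), 77--101.

\bibitem{LV} M. V. Lawson, A. Vdovina, The universal Boolean inverse semigroup presented by the abstract Cuntz-Krieger relations, arXiv preprint, 2019.

\bibitem{MR} A. R. Meyer, D. M. Ritchie, The complexity of loop programs, in {\em Proc. 22nd ACM National Conference}, 1967, 465--469.

\bibitem{Nekrashevych} V. Nekrashevych, $C^*$-algebras and self-similar groups, {\em J. Reine Angew. Math.} {\bf 630} (2009), 59--123.

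\bibitem{Phillips} N. C. Phillips, A classification theorem for nuclear purely infinite simple $C^*$-algebras, {\em Doc. Math.} {\bf 5} (2000), 49--114.

\bibitem{Pimsner} M. V. Pimsner, A class of $C^*$-algebras generalizing both Cuntz-Krieger algebras and crossed products by $\Z$, in {\em Free probability theory}, Fields Inst. Commun. {\bf 12}, 1997, 189--212.

\bibitem{Rordam} M. R\o rdam, Classification of Cuntz-Krieger algebras, {\em K-Theory} {\bf 9} (1995), 31--58.

\bibitem{Spielberg} J. Spielberg, Graph-based models for Kirchberg algebras, {\em J. Operator Theory} {\bf 57} (2007), 347--374.

\bibitem{Wehrung} F. Wehrung, {\em Refinement monoids, equidecomposability types, and Boolean inverse semigroups}, Lecture Notes in Mathematics {\bf 2188}, Springer, 2017.

\end{thebibliography}

\end{document}
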